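# Design-based analyses of experiments with randomly formed groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Many experiments sort participants into groups at random and then let the members interact. An outcome may depend on who else is in the group, so the potential outcomes of a group are themselves random. Existing design-based theory either restricts how peers matter or assumes that the participants are a sparse sample from a much larger population. We remove both restrictions. After aggregation to group totals, the usual estimators become sums of arbitrary functions of the blocks of a random partition. For such sums we prove a variance formula, a central limit theorem under a Lindeberg condition, and a Berry–Esseen bound of optimal order. The results allow any group size and any sampling fraction, provided that each group takes a small share of every pool from which it draws members. They imply that cluster-robust standard errors are asymptotically conservative under arbitrary interference within groups, and that only the additive part of the treatment effect makes them conservative. Regression on group totals keeps its efficiency guarantee. A counterexample shows that the condition on the shares cannot be dropped.

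## 1. Introduction

Experiments with randomly formed groups are common in the social sciences. Students are assigned to dormitory rooms (Sacerdote, 2001), managers to meeting groups (Cai and Szeidl, 2018), and citizens to deliberating panels (Karpowitz et al., 2012). The intervention is either a treatment given to a whole group or the composition of the group itself. Interaction is the purpose of these designs, so an analysis should let each outcome depend on the identities of the other members.

The available design-based theory covers only part of this problem. Li et al. (2019) obtained Normal approximations when peers matter only through a categorical attribute. Basse et al. (2024) constructed exact tests of sharp null hypotheses. Most recently, Fu et al. (2026) allowed general interference within groups and showed that cluster-robust standard errors are consistent for inference on a marginalized effect. Their theory uses a sparse-sampling regime, in which the experiment involves a small part of the population. It leaves open the standard design-based setting, where the participants are the population. There every unit placed in one group is withheld from all others, and all groups are dependent.

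We solve this problem by following the strategy of Su and Ding (2021) for experiments with fixed clusters. They aggregate outcomes to scaled cluster totals, treat each cluster as one randomized unit, and adjust at that level for cluster sizes and covariate totals. With random groups, aggregation turns each estimator into a sum $\sum_g X_g$, where $X_g$ is an arbitrary function of the members of group $g$. Their adjustment then acquires a second role: the variance of the sum is essentially the total variance left after the best adjustment for group totals of a unit-level variable. Removing those totals leaves terms that are nearly independent, however large the groups are.

We prove three sets of results. First, we find the variance of such sums and prove a central limit theorem, allowing strata, unequal groups, and any sampling fraction. Second, for comparable groups we bound the error of the Normal approximation at the optimal order, with a constant free of the group size. Third, we establish the validity of the robust standard errors, identify their asymptotic bias, and extend the efficiency guarantee of Lin (2013) and Su and Ding (2021).

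For groups of size one, our limit theorem is the combinatorial central limit theorem of Hoeffding (1951) and Motoo (1956). Bolthausen (1984) gave its rate, and Tian et al. (2025) treated strata. Groups of size two lead to the doubly indexed statistics of Barbour and Eagleson (1986) and Barbour and Chen (2005). He and Tchetgen Tchetgen (2026) treat local interference under complete randomization. To our knowledge, no earlier result covers arbitrary functions of groups of unrestricted size.

Section 2 describes the designs. Section 3 develops the theory for random partitions, and Section 4 applies it to regression estimators. Section 5 gives recommendations and Section 6 discusses limitations. All proofs are in the supplementary material.

We write $(n)_j=n(n-1)\cdots(n-j+1)$ and $u(S)=\sum_{i\in S}u(i)$. The symbol $\rightsquigarrow$ denotes convergence in distribution, $G$ is a standard Normal variable with distribution function $\Phi$, and $C$ is an absolute constant that may change between lines.

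## 2. Notation and framework

### 2.1. Group formation, potential outcomes, and observed data

A population of $N$ units is divided into strata, with $N_a$ units in stratum $a$. There are $L$ groups. Group $g$ has $n_{ga}$ seats for stratum $a$, where $\sum_g n_{ga}=N_a$. Independently across strata, units are assigned to seats uniformly at random. Let $S_g$ be the set of members of group $g$, and $n_g$ its size. Define the shares
$$
\omega_{ga}=n_{ga}/N_a,\qquad \Omega=\max_{g,a}\omega_{ga}.
$$
We assume $\Omega\le 1/2$ unless stated otherwise.

Groups $1,\ldots,M$ are *active* and contain $n$ units in total. The remaining groups are *idle*. They hold the units who do not participate, split in any convenient way, for example into singletons. The case $L=M$ has no sampling.

Unit $i$ has a fixed potential outcome $Y_i(g,S,z)$ for each group $g$, each member set $S\ni i$, and each arm $z=0,1$. The dependence on $S$ is unrestricted. Let $Z_g$ be the arm of active group $g$. Arm $z$ contains $p_zM$ groups, where $p_1+p_0=1$. We consider two designs.

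**Design T (treatment).** The $Z_g$ are completely randomized, independently of the partition. The scaled group totals are
$$
\tilde Y_g(z)=\frac Mn\sum_{i\in S_g}Y_i(g,S_g,z),\qquad \tilde Y_g=\tilde Y_g(Z_g).
$$

**Design C (composition).** The $Z_g$ are fixed, and they label two patterns of seat counts. Both patterns contain a focal stratum, and $\tilde Y_g$ is the mean outcome of the focal members of group $g$.

For variables $f_g$ attached to the active groups, define the design mean in arm $z$ by
$$
E_zf=(p_zM)^{-1}\sum_{g=1}^M E\{1(Z_g=z)f_g\}.
$$
The estimand is $\tau=\mu_1-\mu_0$, where $\mu_z=E_z\tilde Y$. In Design T it is the average treatment effect, marginalized over the possible groups. In Design C it is the average peer effect on the focal units, marginalized over the identities of the peers.

Design T can itself be written as a random partition. Add a stratum of $M$ tokens, of which $p_1M$ read "treated", and give each active group one seat for a token. The new shares are at most $1/M$. If the tokens are the only objects randomized, we recover an experiment with fixed clusters.

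### 2.2. A special case: equal groups from one stratum

Consider Design T with one stratum, active groups of common size $k$, and outcomes that do not depend on the label $g$. Let $y_z(S)$ be the mean outcome of $S$ under arm $z$, and put $d=y_1-y_0$. For a uniform $k$-subset $S$, write $d(S)=\tau+\sum_{j\ge1}d_j(S)$. Here $d_j$ is a polynomial of degree $j$ in the membership indicators that is orthogonal to all polynomials of lower degree. In particular, $d_1$ is additive over the members.

Let $\hat\tau$ be the difference in means. Let $\hat V=\sum_z \hat s_z^2/(p_zM)$ be the variance estimator of Neyman (1923), where $\hat s_z^2$ is the sample variance of the group means in arm $z$.

**Proposition 1.** If each arm has at least two groups, then $E\hat\tau=\tau$ and
$$
\operatorname{var}(\hat\tau)-E\hat V=\sum_{j=1}^k(-1)^j\frac{(k)_j}{(N-k)_j}\,E\{d_j(S)^2\}.
$$

For $k=1$ this is Neyman's formula. For $k\ge2$ the even terms are positive, so $\hat V$ can be biased downward. That bias is at most $\operatorname{var}(d)/(M-1)^2$ for every $k$. The term $j=1$ is the only one that can be of order $1/M$. It is proportional to the sampling fraction, which explains why it is absent under sparse sampling.

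### 2.3. Estimators and their regression formulations

Let $c_g$ be a vector of covariates determined by $g$ and $S_g$. Examples are the group size, totals of unit covariates, and measures of diversity. Center it at its design mean in each arm, so that $E_1c=E_0c=0$. These means are known from the design and the baseline data.

Let $\hat\tau^{\rm adj}$ be the coefficient of $Z_g$ in the least-squares fit of $\tilde Y_g$ on $(1,Z_g,c_g,Z_gc_g)$. Let $\hat{\rm se}_{\rm HW}$ be its heteroskedasticity-robust standard error. An empty $c_g$ gives the unadjusted estimator.

In Design T we also consider the individual-level difference in means $\hat\tau_{\rm I}$, with the cluster-robust standard error $\hat{\rm se}_{\rm LZ}$ of Liang and Zeger (1986).

One could condition on the partition and use the theory for fixed clusters. That yields inference on the effect in the realized groups. This effect can differ from $\tau$ by as much as a standard error, so inference on $\tau$ needs the results below.

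## 3. Asymptotics for sums over a random partition

Let $\eta_1,\ldots,\eta_L$ be independent of each other and of the partition. They can encode roles or individual treatments assigned within groups. Call $X_g$ *local* if it is a square-integrable function of $(S_g,\eta_g)$. The function may vary with $g$. Put
$$
W=\sum_{g=1}^LX_g,\qquad \sigma^2=\operatorname{var}(W).
$$

### 3.1. Variance

The sum $\sum_gu(S_g)$ is constant for every $u\in\mathbb R^N$, so group totals contribute nothing to $\sigma^2$. Up to a small relative error, no other cancellation occurs.

**Theorem 1.** Let $s_*^2=\min_{u\in\mathbb R^N}\sum_g\operatorname{var}\{X_g-u(S_g)\}$. Then
$$
|\sigma^2-s_*^2|\le4\Omega s_*^2 .
$$
In particular,
$$
\sigma^2\le(1+4\Omega)\sum_g\operatorname{var}(X_g)\le3\sum_g\operatorname{var}(X_g).\tag{1}
$$

Upper bounds with a constant factor are known from correlation inequalities for permutations (Carlen et al., 2006; Barthe et al., 2011). For standard errors, the factor must tend to one, as it does in (1).

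### 3.2. Normal approximation

**Theorem 2.** Let the $X_g$ be local with mean zero, and let $\sigma>0$.

(a) Consider a sequence of designs with $\Omega\to0$. Suppose that $\sum_gEX_g^2=O(\sigma^2)$ and that
$$
\sigma^{-2}\sum_gE\{X_g^2\,1(|X_g|>\epsilon\sigma)\}\to0\quad\text{for every }\epsilon>0 .
$$
Then $W/\sigma\rightsquigarrow\mathcal N(0,1)$.

(b) If $L\Omega\le\Lambda$, then
$$
\sup_x|P(W\le\sigma x)-\Phi(x)|\le C_\Lambda\,\sigma^{-2}\Big(\sum_gEX_g^4\Big)^{1/2},
$$
where $C_\Lambda$ depends only on $\Lambda$.

Neither part restricts the group sizes, and neither requires the $X_g$ to be smooth or nearly additive. One may subtract any centered totals $u(S_g)$ before applying the theorem. By Theorem 1, the best such choice always gives $\sum_gEX_g^2=O(\sigma^2)$ when $\Omega\to0$.

In the setting of Section 2.2, symmetry lets us treat the arms as fixed, and idle groups of size at most $k$ give $\Lambda=2$. Part (b) then yields
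$$
\sup_x\Big|P\Big\{\frac{\hat\tau-\tau}{\operatorname{var}(\hat\tau)^{1/2}}\le x\Big\}-\Phi(x)\Big|
\le\frac{C}{\operatorname{var}(\hat\tau)}\Big[\sum_z\frac{E\{y_z(S)-\mu_z\}^4}{(p_zM)^3}\Big]^{1/2}.
$$
With bounded fourth moments and nondegenerate arms and variance, this is $O(M^{-1/2})$ uniformly in $k$ and $N$. The order cannot be improved, as $k=1$ with binary outcomes shows.

## 4. Asymptotics for the regression estimators

### 4.1. Basic setup

We consider a sequence of experiments with $M\to\infty$.

**Assumption 1.** The proportions $p_1$ and $p_0$ are bounded away from zero, and $\Omega\to0$.

With one stratum, Assumption 1 asks only that no group hold a fixed fraction of the population. Groups may be much larger than their number.

**Assumption 2.** The dimension of $c_g$ is fixed, and the eigenvalues of $E_z(cc^{\rm T})$ are bounded away from zero. With $U_g=\tilde Y_g^2+\|c_g\|^2$,
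$$
M^{-1}\sum_{g=1}^MEU_g=O(1),\qquad M^{-1}\sum_{g=1}^ME\{U_g1(U_g>\epsilon M)\}\to0\quad\text{for every }\epsilon>0 .
$$

Bounded fourth moments suffice for the displayed conditions. The $t$-statistic is equivariant, so $\tilde Y_g$ may first be shifted and rescaled by constants depending on $M$.

Define $\beta_z=\{E_z(cc^{\rm T})\}^{-1}E_z(c\tilde Y)$ and the residuals $r_g=\tilde Y_g-\mu_{Z_g}-c_g^{\rm T}\beta_{Z_g}$. Put
$$
{\rm se}^2=\operatorname{var}\Big\{\frac1M\sum_{g=1}^M\Big(\frac{Z_g}{p_1}-\frac{1-Z_g}{p_0}\Big)r_g\Big\},\qquad
V_{\rm c}=\frac{E_1r^2}{p_1}+\frac{E_0r^2}{p_0}.
$$

### 4.2. Validity of the robust standard errors

**Theorem 3.** Under Assumptions 1 and 2, in either design,
$$
M\,{\rm se}^2\le V_{\rm c}+o(1),\qquad M\,\hat{\rm se}_{\rm HW}^2=V_{\rm c}+o_P(1).
$$
If $\liminf M\,{\rm se}^2>0$, then $(\hat\tau^{\rm adj}-\tau)/{\rm se}\rightsquigarrow\mathcal N(0,1)$. If $\liminf V_{\rm c}>0$, then the Wald interval based on $\hat{\rm se}_{\rm HW}$ has asymptotic coverage at least its nominal level.

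For Design T, Theorem 3 removes the sparse-sampling requirement of Fu et al. (2026). For Design C, it gives inference on average peer effects without the assumption of Li et al. (2019) that peers with the same attribute are interchangeable.

The individual-level analysis is also valid. Let $\nu_g=Mn_g/n$ be the relative group size.

**Corollary 1.** In Design T, suppose that Assumptions 1 and 2 hold with $\nu_g^2$ added to $U_g$. Then Theorem 3 holds for $(\hat\tau_{\rm I},\hat{\rm se}_{\rm LZ})$, with $r_g$ replaced by $\tilde Y_g-\nu_g\mu_{Z_g}$.

### 4.3. Comparison

We now specialize to Design T. Consider arrays $f=\{f_g(S_g)\}_{g\le L}$ with the inner product $\langle f,f'\rangle=M^{-1}\sum_gE(f_gf_g')$. Arrays defined on the active groups are extended by zero. Let $\Pi$ be the orthogonal projection onto the *additive* arrays, those of the form $\alpha_g+u(S_g)$ with fixed $\alpha$ and $u$.

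Put $r_g(z)=\tilde Y_g(z)-\mu_z-c_g^{\rm T}\beta_z$. Let $\mathcal C$ be the span of the constant and the coordinates of $c_g$ on the active groups.

**Theorem 4.** Under Assumptions 1 and 2, in Design T,
$$
M\,{\rm se}^2=\frac{\|r(1)\|^2}{p_1}+\frac{\|r(0)\|^2}{p_0}-\|\Pi\{r(1)-r(0)\}\|^2+o(1).\tag{2}
$$
Suppose further that, for every $f\in\mathcal C$, the restriction of $\Pi f$ to the active groups lies in $\mathcal C$. Then $\hat\tau^{\rm adj}$ has asymptotic variance no larger than that of the unadjusted estimator. If also $\nu\in\mathcal C$ and the conditions of Corollary 1 hold, its asymptotic variance is no larger than that of $\hat\tau_{\rm I}$.

The first two terms of (2) sum to $V_{\rm c}$. With fixed clusters, all heterogeneity of the effects makes the standard error conservative. With random groups, only its additive part does. Heterogeneity arising purely from interactions among members is real randomization variance, and the standard error measures it correctly.

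Without idle groups, fixed group covariates and totals of unit covariates are additive, so they satisfy the condition of Theorem 4. For a nonadditive covariate $f$, the condition holds once $\Pi f$ is included as well. This projection is computable from the design.

### 4.4. A counterexample with small strata

The condition $\Omega\to0$ cannot be dropped. Take Design T with $p_1=1/2$ and $M/2$ strata of four units. Split each stratum into two pairs, so that $\Omega=1/2$. Within a stratum, define
$$
\chi(\{1,2\})=\chi(\{3,4\})=1,\qquad\chi(\{1,3\})=\chi(\{2,4\})=-1,
$$
and $\chi=0$ on the other two pairs. Let $Y_i(g,S,z)=(2z-1)\chi(S)$, so that $\tau=0$.

The two pairs in a stratum have the same value of $\chi$. The difference in means is therefore $4/M$ times a sum of $M/2$ independent variables, each with variance $2/3$. Thus $M\operatorname{var}(\hat\tau_{\rm I})=16/3$, whereas $M\,\hat{\rm se}_{\rm LZ}^2\to8/3$ in probability. The nominal 95% interval has limiting coverage $2\Phi(1.96/\sqrt2)-1\approx83\%$.

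## 5. Recommendation

When each stratum is spread over many groups, we recommend aggregating the outcomes by group and reporting the interacted regression with its heteroskedasticity-robust standard error. The covariates should include the group size, if it varies, and totals of predictive unit covariates. They should be centered at their design means, which can differ from their realized means. The analyst needs no model for the interference and no superpopulation.

When strata are split into only a few groups, as with classrooms inside schools, Section 4.4 shows that clustering by group can be invalid.

## 6. Discussion

Our theory places no restriction on interference within groups, but it excludes interference between them. It also keeps the number of covariates fixed. Theorem 2(b) uses fourth moments and requires $L\Omega$ to be bounded. We have not proved a third-moment version like that of Bolthausen (1984), or an optimal Kolmogorov rate for very unequal groups. Lemma A4 below gives a bound for smooth test functions with no condition on $L\Omega$.

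# Supplementary material

Section A1 collects facts about functions of random subsets. Section A2 proves the variance formulas, Section A3 proves Theorem 2, and Section A4 proves the results on regression.

For a set $B$ of groups, write
$$
W_B=\sum_{g\in B}X_g,\qquad R_B=\bigcup_{g\in B}S_g,\qquad\omega_{Ba}=\sum_{g\in B}\omega_{ga}.
$$
Let $Q_B$ denote conditional expectation given $(S_g,\eta_g)_{g\notin B}$. For $g\in B$ we have $Q_BX_g=E(X_g\mid R_B)$.

## A1. Functions of random subsets

First consider one stratum of size $N$. Let $\mathcal H_j$ be the span of the polynomials $\prod_{l=1}^j(x_{i_l}-x_{i_l'})$ with $2j$ distinct indices. Write $P(S)$ for the value of $P$ at the indicator vector of $S$.

We use two classical facts, in the form given by Filmus (2016) and Filmus and Mossel (2019). Each $\mathcal H_j$ has an inner product such that the following hold for every $n$, with $S$ a uniform $n$-subset.

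* Every function of $S$ has a unique representation $\sum_{j\le\min(n,N-n)}P_j(S)$ with $P_j\in\mathcal H_j$.
* For $P\in\mathcal H_j$ and $P'\in\mathcal H_{j'}$,
$$
E\{P(S)P'(S)\}=1(j=j')\,(n)_j(N-n)_j\langle P,P'\rangle.\tag{A1}
$$

Two identities follow from the definition of $\mathcal H_j$. Complementation changes the sign of each factor, so $P(S^c)=(-1)^jP(S)$. Also, $P$ is multilinear and homogeneous of degree $j$. Hence, if $S$ is a uniform $n$-subset of a $b$-set $R$ and $j\le n$,
$$
E\{P(S)\mid R\}=\frac{(n)_j}{(b)_j}P(R).\tag{A2}
$$

The strata are independent, so these statements extend to several strata by tensor products. A *level* is then a vector $j=(j_a)$, with $|j|=\sum_aj_a$. For mean-zero local $X_g$, write
$$
E(X_g\mid S_g)=\sum_{|j|\ge1}X_{gj},\qquad\sigma_{gj}^2=EX_{gj}^2 .
$$
The remainder $X_g-E(X_g\mid S_g)$ is uncorrelated with these components and with all variables local to other groups. It is annihilated by $Q_B$ when $g\in B$.

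**Lemma A1.** Components at different levels are uncorrelated. For $g\ne g'$,
$$
|\operatorname{cov}(X_{gj},X_{g'j})|\le\sigma_{gj}\sigma_{g'j}\prod_a\Big\{\frac{\omega_{ga}\,\omega_{g'a}}{(1-\omega_{ga})(1-\omega_{g'a})}\Big\}^{j_a/2}.
$$
For $g\in B$, the variable $Q_BX_{gj}$ is a level-$j$ function of $R_B$, and
$$
E(Q_BX_{gj})^2\le\sigma_{gj}^2\prod_a(\omega_{ga}/\omega_{Ba})^{j_a}.
$$

*Proof.* All the factors below multiply across strata, so it suffices to treat one stratum. Let $S$ and $S'$ be two groups, of sizes $n$ and $n'$. Given $S$, the set $S'$ is uniform in $S^c$. By (A2), for $P'\in\mathcal H_j$ with $j\le n'$,
$$
E\{P'(S')\mid S\}=(-1)^j\frac{(n')_j}{(N-n)_j}P'(S).\tag{A3}
$$
With (A1), this shows that different levels are uncorrelated. At level $j$ it gives covariance $(-1)^j(n)_j(n')_j\langle P,P'\rangle$. The squared correlation is therefore at most
$$
\frac{(n)_j(n')_j}{(N-n)_j(N-n')_j}.
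$$
Now use $(n)_j/(N-n)_j\le\{n/(N-n)\}^j$, which holds because $n\le N/2$.

For the last claim, let $b=|R_B|$. By (A1) and (A2), the ratio of second moments is
$$
\frac{(n)_j(N-b)_j}{(b)_j(N-n)_j}\le(n/b)^j.\qquad\square
$$

The components with $|j|=1$ sum to $u_g(S_g)$, for a vector $u_g\in\mathbb R^N$ with zero sum in each stratum. For such vectors, put
$$
\gamma_a=\frac{N_a}{N_a-1},\qquad\langle u,u'\rangle_a=\gamma_a\sum_{i\in a}u(i)u'(i).
$$
The formulas for simple random sampling give, for $g\ne g'$,
$$
\operatorname{var}\{u(S_g)\}=\sum_a\omega_{ga}(1-\omega_{ga})\|u\|_a^2,\qquad
\operatorname{cov}\{u(S_g),u'(S_{g'})\}=-\sum_a\omega_{ga}\omega_{g'a}\langle u,u'\rangle_a.\tag{A4}
$$

Define $\bar u=\sum_g\omega_{ga}u_g$ on stratum $a$. Call a mean-zero array *centered* if $\bar u=0$. The array $X_g^\circ=X_g-\bar u(S_g)$ is centered and has the same sum $W$.

## A2. Proofs of the variance formulas

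*Proof of Proposition 1.* By symmetry we may fix the arms, and unbiasedness is immediate. Put $v_z=\operatorname{var}\{y_z(S_1)\}$ and $\kappa_{zz'}=\operatorname{cov}\{y_z(S_1),y_{z'}(S_2)\}$. Exchangeability of the groups gives $E\hat s_z^2=v_z-\kappa_{zz}$ and
$$
\operatorname{var}(\hat\tau)=\sum_z\frac{v_z-\kappa_{zz}}{p_zM}+\kappa_{11}+\kappa_{00}-2\kappa_{10}.
$$
Thus $\operatorname{var}(\hat\tau)-E\hat V=\operatorname{cov}\{d(S_1),d(S_2)\}$. Apply (A3) to each level. $\square$

*Proof of Theorem 1.* Assume $EX_g=0$. We treat the levels separately.

Fix $j$ with $|j|\ge2$. Choose strata $a$ and $a'$ such that either $a\ne a'$ and $j_a,j_{a'}\ge1$, or $a=a'$ and $j_a\ge2$. We have $\omega/(1-\omega)\le\min(1,2\omega)$ for $\omega\le1/2$, and $\sum_g\omega_{ga}=1$. Lemma A1 and the Cauchy–Schwarz inequality give
$$
\sum_{g\ne g'}|\operatorname{cov}(X_{gj},X_{g'j})|
\le4\Big\{\sum_g(\omega_{ga}\omega_{ga'})^{1/2}\sigma_{gj}\Big\}^2\le4\Omega\sum_g\sigma_{gj}^2 .
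$$

At level one, (A4) gives
$$
\operatorname{var}\Big\{\sum_gu_g(S_g)\Big\}=\sum_a\Big(\sum_g\omega_{ga}\|u_g\|_a^2-\|\bar u\|_a^2\Big).
$$
This is at most $(1-\Omega)^{-1}\sum_g\operatorname{var}\{u_g(S_g)\}$. If $\bar u=0$, it is at least $\sum_g\operatorname{var}\{u_g(S_g)\}$.

Adding the levels and the uncorrelated remainders proves (1) for every array. It also shows that
$$
|\sigma^2-s^2|\le4\Omega s^2,\qquad\text{where }s^2=\sum_gE(X_g^\circ)^2.\tag{A5}
$$
Applying (1) to $X_g-u(S_g)$ gives $\sigma^2\le(1+4\Omega)s_*^2$. The lower bound follows from (A5) and $s^2\ge s_*^2$ when $\Omega\le1/4$, and is trivial otherwise. $\square$

## A3. Proof of Theorem 2

We first show that centering preserves moments. We then show that the pooled membership of a random collection of groups says little about their sum. This controls a martingale that reveals the groups in random order, to which we apply Lindeberg's replacement method.

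### A3.1. Two basic lemmas

**Lemma A2.** For a mean-zero array, let $\bar s^2=\sum_gEX_g^2$ and $q=\sum_gEX_g^4$. Then
$$
\sum_gE(X_g^\circ)^2\le2\bar s^2,\qquad\sum_gE(X_g^\circ)^4\le C(q+\Omega\bar s^4).
$$

*Proof.* Centering changes only level one. By (A4),
$$
\sum_{a,g}\omega_{ga}\|u_g-\bar u\|_a^2\le\sum_{a,g}\omega_{ga}\|u_g\|_a^2\le2\sum_g\operatorname{var}\{u_g(S_g)\}.
$$
This proves the first bound. With Jensen's inequality, the second inequality also gives $\sum_i\bar u(i)^2\le2\bar s^2$.

For $i$ in stratum $a$, (A4) gives $\operatorname{cov}\{X_g,1(i\in S_g)\}=\gamma_a\omega_{ga}(1-\omega_{ga})u_g(i)$. Hence
$$
\bar u(i)=\gamma_a^{-1}\sum_g\frac{E[X_g\{1(i\in S_g)-\omega_{ga}\}]}{1-\omega_{ga}}.
$$
This defines a linear map on all arrays, whether or not they have mean zero. It has norm at most $\sqrt2$ from the norm $(\sum_gE|X_g|^2)^{1/2}$ to $\ell^2$. Since $E|1(i\in S_g)-\omega_{ga}|=2\omega_{ga}(1-\omega_{ga})$, it has norm at most $2$ from $\max_g\|X_g\|_\infty$ to $\ell^\infty$. The Riesz–Thorin theorem yields $\sum_i\bar u(i)^4\le8q$.

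The expectation of a convex function of a sample sum does not decrease when sampling without replacement is changed to sampling with replacement (Hoeffding, 1963, Theorem 4). Applying this in each stratum,
$$
E\{\bar u(S_g)^4\}\le3\Big\{\sum_a\omega_{ga}\sum_{i\in a}\bar u(i)^2\Big\}^2+\sum_a\omega_{ga}\sum_{i\in a}\bar u(i)^4 .
$$
The expression in braces is at most $2\Omega\bar s^2$, and its sum over $g$ is at most $2\bar s^2$. So $\sum_gE\{\bar u(S_g)^4\}\le12\Omega\bar s^4+8q$, which proves the second bound. $\square$

**Lemma A3.** Let the array be centered, with $s^2=\sum_gEX_g^2$. Let $B$ be a uniform $m$-subset of the groups, independent of everything else. Then
$$
v_m:=E(Q_BW_B)^2\le s^2\min(80\Omega,\;3m/L).
$$

*Proof.* Put $\rho=m/L$. Jensen's inequality and (1) give $v_m\le3\rho s^2$.

For the other bound, we use the following fact about sampling. For fixed vectors $y_g$ in a Hilbert space, the sum $\sum_{g\in B}y_g$ has total variance at most $\rho\sum_g\|y_g\|^2$. We first claim that, for all $g$ and $a$,
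$$
P(g\in B,\ \omega_{Ba}<\rho/8)\le32\Omega.\tag{A6}
$$
If $m=1$, this holds because $1/L\le\Omega$. If $m\ge2$, condition on $g\in B$ and put $\rho'=(m-1)/(L-1)\ge\rho/2$. Then $\omega_{Ba}-\omega_{ga}$ has mean at least $\rho'/2$ and variance at most $\rho'\Omega$. By Chebyshev's inequality, it is below $\rho'/4$ with probability at most $16\Omega/\rho'\le32\Omega/\rho$. Multiplying by $P(g\in B)=\rho$ proves (A6).

Let $\theta_{ga}=1(g\in B)\,\omega_{ga}/\omega_{Ba}$, with $0/0=0$. Splitting on the event $\omega_{Ba}\ge\rho/8$ gives $E\theta_{ga}\le8\Omega+32\Omega=40\Omega$.

Given $B$, the different levels of $Q_BW_B$ are orthogonal. For $|j|\ge2$, choose $a$ and $a'$ as in the proof of Theorem 1. By Lemma A1, the conditional second moment at level $j$ is at most
$$
\Big\{\sum_g(\theta_{ga}\theta_{ga'})^{1/2}\sigma_{gj}\Big\}^2\le\sum_g\theta_{ga'}\sigma_{gj}^2 .
$$
Its expectation is at most $40\Omega\sum_g\sigma_{gj}^2$.

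At level one in stratum $a$, the component vanishes if $\omega_{Ba}=0$. Otherwise, by (A2) it equals $\omega_{Ba}^{-1}\sum_{g\in B}\omega_{ga}u_g(R_B\cap a)$. By (A4), its conditional second moment is at most
$$
\omega_{Ba}^{-1}\Big\|\sum_{g\in B}\omega_{ga}u_g\Big\|_a^2.\tag{A7}
$$
We bound the expectation of (A7) on two events.

* On $\omega_{Ba}\ge\rho/8$, use centering. The vector in (A7) has mean zero over $B$, so this event contributes at most $8\sum_g\omega_{ga}^2\|u_g\|_a^2$.
* On $\omega_{Ba}<\rho/8$, the Cauchy–Schwarz inequality bounds (A7) by $\sum_{g\in B}\omega_{ga}\|u_g\|_a^2$. By (A6), this event contributes at most $32\Omega\sum_g\omega_{ga}\|u_g\|_a^2$.

The total is at most $40\Omega\sum_g\omega_{ga}\|u_g\|_a^2$. By (A4), this is at most $80\Omega$ times the sum of the variances at this level. Summing over the levels completes the proof. $\square$

### A3.2. Smooth test functions

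**Lemma A4.** Let the $X_g$ be local with mean zero and $\sum_gEX_g^2\le1$. Put $q=\sum_gEX_g^4$. If $|\varphi''|\le1$ and $|\varphi'''|\le1$, then
$$
|E\varphi(W)-E\varphi(\sigma G)|\le C(q^{1/2}+\Omega^{1/2}).
$$

*Proof.* By Lemma A2, we may assume that the array is centered, with $s^2=\sum_gEX_g^2\le2$. By (A5), it suffices to prove the bound with $s$ in place of $\sigma$.

*Step 1: the martingale.* Let $g_1,\ldots,g_L$ be a uniform ordering of the groups, independent of everything else. Put $B_m=\{g_1,\ldots,g_m\}$. Let $\mathcal F_m$ be generated by $(g_l,S_{g_l},\eta_{g_l})$ for $l>m$, and define
$$
T_m=E(W_{B_m}\mid\mathcal F_m),\qquad H_m=E(W\mid\mathcal F_m)=\sum_{l>m}X_{g_l}+T_m .
$$
Then $H_L=0$ and $H_0=W$. Also $ET_m^2=v_m$ as in Lemma A3, and $v_0=v_L=0$. The increments
$$
D_m=H_{m-1}-H_m=X_{g_m}+K_m,\qquad K_m=T_{m-1}-T_m,
$$
satisfy $E(D_m\mid\mathcal F_m)=0$.

*Step 2: the corrections $K_m$.* Given $\mathcal F_m$ and the whole array, $g_m$ is uniform on $B_m$. Hence $E(T_{m-1}\mid\mathcal F_m)=(1-1/m)T_m$, and so
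$$
EK_m^2=v_{m-1}-v_m+2v_m/m .
$$
Lemma A3 gives both $v_m\le C\Omega$ and $v_m\le C(\Omega m/L)^{1/2}$. Telescoping and summation by parts yield
$$
\sum_mEK_m^2=2\sum_m\frac{v_m}m\le C\Omega^{1/2},\qquad
\sum_mm^{1/2}EK_m^2\le3\sum_m\frac{v_m}{m^{1/2}}\le C\Omega L^{1/2}.
$$
Since $EX_{g_m}^2=s^2/L$, the Cauchy–Schwarz inequality gives
$$
\sum_mE|X_{g_m}K_m|\le\frac s{L^{1/2}}\Big(\sum_mm^{-1/2}\Big)^{1/2}\Big(\sum_mm^{1/2}EK_m^2\Big)^{1/2}\le C\Omega^{1/2}.
$$

*Step 3: the conditional variances.* We have
$$
E(X_{g_m}^2\mid\mathcal F_m)=m^{-1}E\Big(\sum_{g\in B_m}X_g^2\;\Big|\;\mathcal F_m\Big).
$$
The inner sum has mean $ms^2/L$. To bound its variance, apply (1) to the local variables $X_g^2$ given $B_m$, and the sampling bound to its conditional mean. This gives
$$
\operatorname{var}\Big(\sum_{g\in B_m}X_g^2\Big)\le\frac{3m}Lq+\frac mL\sum_g(EX_g^2)^2\le\frac{4m}Lq .
$$
Therefore $E|E(X_{g_m}^2\mid\mathcal F_m)-s^2/L|\le2\{q/(mL)\}^{1/2}$. Summing over $m$ and using Step 2,
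$$
\sum_mE|E(D_m^2\mid\mathcal F_m)-s^2/L|\le C(q^{1/2}+\Omega^{1/2}).\tag{A8}
$$

*Step 4: replacement.* Put $\varphi_m(x)=E\varphi\{x+s(m/L)^{1/2}G\}$. These functions satisfy the same derivative bounds as $\varphi$. With $G$ independent of everything else,
$$
E\varphi(W)-E\varphi(sG)=\sum_m\big\{E\varphi_{m-1}(H_m+D_m)-E\varphi_{m-1}(H_m+sL^{-1/2}G)\big\}.
$$
Expand both terms to second order around $H_m$. The linear terms have mean zero, and (A8) bounds the difference of the quadratic terms. The remainder for $D_m$ is at most
$$
\min(D_m^2,|D_m|^3)\le8|X_{g_m}|^3+4K_m^2 .
$$
We have $\sum_mE|X_{g_m}|^3=\sum_gE|X_g|^3\le sq^{1/2}$, and Step 2 bounds $\sum_mEK_m^2$. The Normal remainders sum to at most $Cs^3L^{-1/2}$. This is at most $Csq^{1/2}$ because $s^4\le Lq$. $\square$

### A3.3. Proof of part (a)

We prove a slightly more general statement. Suppose that $\Omega\to0$, that $\sum_gEX_g^2=O(1)$, and that $\sum_gE\{X_g^21(|X_g|>\epsilon)\}\to0$ for every $\epsilon>0$. The means need not vanish. Then, for every real $t$,
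$$
E\exp\{\mathrm it(W-EW)\}-\exp(-t^2\sigma^2/2)\to0.\tag{A9}
$$

Fix $\epsilon$. Let $X_g'$ be $X_g1(|X_g|\le\epsilon)$ minus its mean, and put $W'=\sum_gX_g'$. By (1), $\operatorname{var}(W-W')\to0$. Since $|X_g'|\le2\epsilon$, we have $\sum_gE(X_g')^4=O(\epsilon^2)$.

After rescaling by a constant, apply Lemma A4 to $W'$ with the test functions $\cos(tx)$ and $\sin(tx)$. The upper limit of the modulus in (A9) is then $O(\epsilon)$. Let $\epsilon\to0$ to obtain (A9). Part (a) follows by taking $\sigma=1$. $\square$

### A3.4. Proof of part (b)

We merge the groups into blocks of bounded size. Given the membership of each block, the blocks are independent, and they supply Normal smoothing. Conditioning of this kind has long been used for rank statistics; see van Zwet (1982). Here the conditional mean is again a sum over a random partition, so Lemma A4 applies to it.

Take $\sigma=1$ and put $q=\sum_gEX_g^4$. By (1), $1\le9\bar s^4\le9Lq$, so $\Omega\le\Lambda/L\le9\Lambda q$. The bound is trivial unless $q$ is below a constant depending on $\Lambda$. We may therefore assume that $\Omega$ is as small, and $L$ as large, as needed in terms of $\Lambda$.

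Since $\Omega\bar s^4\le\Lambda q$, Lemma A2 lets us assume that the array is centered, at the cost of multiplying $q$ by $C_\Lambda$. By (A5), $s^2\le2$.

*Choice of blocks.* Put $b=\lceil960\Lambda\rceil$. Split the groups at random into $\lfloor L/b\rfloor$ blocks $B_l$, with prescribed sizes between $b$ and $2b$. Let $T_l=Q_{B_l}W_{B_l}$. By Lemma A3, the average of $\sum_lET_l^2$ over the splits is at most
$$
(L/b)\cdot160\Omega\le1/6 .
$$
Fix a split with $\sum_lET_l^2\le1/6$.

The sets $R_{B_l}$ form a random partition of the type in Section 2.1, with shares at most $2b\Omega\le1/2$. Each $T_l$ is local to this partition. By (1), $T=\sum_lT_l$ has variance $t^2\le1/2$. Put $D_l=W_{B_l}-T_l$. Each block has at most $2b$ groups, so Jensen's inequality gives
$$
\sum_lET_l^4+\sum_lED_l^4\le C_\Lambda q.\tag{A10}
$$

*Conditional approximation.* Given $\mathcal R=(R_{B_l})_l$, the $D_l$ are independent with mean zero. Their total conditional variance is $V=\sum_lE(D_l^2\mid R_{B_l})$, which has mean $v=1-t^2\in[1/2,1]$. The terms of $V$ are local to the blocks, so (1) and (A10) give $\operatorname{var}(V)\le C_\Lambda q$.

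On $\{V\ge1/4\}$, the classical Berry–Esseen theorem for independent summands gives
$$
\sup_x\Big|P(W\le x\mid\mathcal R)-\Phi\Big(\frac{x-T}{v^{1/2}}\Big)\Big|\le C\sum_lE(|D_l|^3\mid\mathcal R)+C|V-v| .
$$
On $\{V<1/4\}$ the same bound holds because $|V-v|\ge1/4$. Moreover, $\sum_lE|D_l|^3\le(v\sum_lED_l^4)^{1/2}$. Taking expectations,
$$
\sup_x\big|P(W\le x)-E\Phi\{(x-T)/v^{1/2}\}\big|\le C_\Lambda q^{1/2}.
$$

*The conditional mean.* The function $y\mapsto\Phi\{(x-y)/v^{1/2}\}$ has second and third derivatives bounded by an absolute constant. Apply Lemma A4 to $T$ on the partition into blocks. By (A10) and $2b\Omega\le C_\Lambda q$, we can replace $T$ by $tG$ with error at most $C_\Lambda q^{1/2}$. Finally,
$$
E\Phi\{(x-tG)/v^{1/2}\}=\Phi(x),
$$
because $t^2+v=1$. $\square$

## A4. Regression estimators

In Design T we include the token stratum. In both designs, $(Z_g,\tilde Y_g,c_g)$ is then local and the largest share tends to zero. Variables attached to idle groups are set to zero.

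We need a law of large numbers. Suppose that the $\xi_g$ are local and $|\xi_g|\le A(1+U_g)$ for a fixed $A$. Then
$$
M^{-1}\sum_{g=1}^M(\xi_g-E\xi_g)=o_P(1).\tag{A11}
$$
To see this, split each term according to whether $U_g\le\epsilon M$. By (1), the average of the truncated terms has variance $O(\epsilon+1/M)$. By Assumption 2, the average of the remaining terms tends to zero in $L^1$. Let $\epsilon\to0$.

*Proof of Theorem 3.* Assumption 2 gives $\mu_z=O(1)$ and $\beta_z=O(1)$, so $r_g^2\le A(1+U_g)$ for some fixed $A$. The interacted regression is a separate regression in each arm, and $\hat\tau^{\rm adj}=\hat\mu_1-\hat\mu_0$ is the difference of the two intercepts.

Let $\bar r_z$ and $\bar c_z$ be the sample means in arm $z$. Let $\hat\Sigma_z$ be the sample covariance matrix of $c_g$ there, with divisor $p_zM$. Then
$$
\hat\mu_z-\mu_z=\bar r_z-\bar c_z^{\rm T}(\hat\beta_z-\beta_z).
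$$
Both $\bar r_z$ and $\bar c_z$ have mean zero, so by (1) they are $O_P(M^{-1/2})$. By (A11) and $E_z(cr)=0$, we have $\hat\Sigma_z=E_z(cc^{\rm T})+o_P(1)$ and $\hat\beta_z-\beta_z=o_P(1)$. Therefore
$$
M^{1/2}(\hat\tau^{\rm adj}-\tau)=\sum_{g=1}^MX_g+o_P(1),\qquad
X_g=M^{-1/2}\Big(\frac{Z_g}{p_1}-\frac{1-Z_g}{p_0}\Big)r_g .
$$
Here $\sum_gEX_g=0$, $\sum_gEX_g^2=V_{\rm c}=O(1)$, and $\operatorname{var}(\sum_gX_g)=M\,{\rm se}^2$. Inequality (1) gives $M\,{\rm se}^2\le V_{\rm c}+o(1)$. Assumption 2 gives the Lindeberg condition, so (A9) applies and proves the asymptotic Normality.

Next, $\hat{\rm se}_{\rm HW}^2=\sum_g\ell_g^2\hat r_g^2$. Here $\hat r_g$ is the fitted residual, and
$$
\ell_g=(p_zM)^{-1}\{1-\bar c_z^{\rm T}\hat\Sigma_z^{-1}(c_g-\bar c_z)\}
$$
is the weight of group $g$ in the intercept of its arm $z$. Assumption 2 implies $\max_g\|c_g\|=o_P(M^{1/2})$. Hence $p_zM\ell_g=1+o_P(1)$ uniformly in $g$. By (A11) and the consistency of the coefficients, the mean of $\hat r_g^2$ in arm $z$ is $E_zr^2+o_P(1)$. Thus $M\,\hat{\rm se}_{\rm HW}^2=V_{\rm c}+o_P(1)$.

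For coverage, every subsequence has a further subsequence along which $M\,{\rm se}^2\to v$ and $V_{\rm c}\to v_{\rm c}>0$, with $v\le v_{\rm c}$. Along it, (A9) shows that the $t$-statistic converges to $\mathcal N(0,v/v_{\rm c})$. $\square$

*Proof of Corollary 1.* Put $\varepsilon_g=\tilde Y_g-\nu_g\mu_{Z_g}$. Since $E_z\nu=1$, we have $E_z\varepsilon=0$. Let $A_z=\sum_{g:Z_g=z}\nu_g$. By (A11), $A_z=p_zM\{1+o_P(1)\}$.

The individual-level mean $\bar Y_z$ and the cluster-robust variance satisfy
$$
\bar Y_z-\mu_z=A_z^{-1}\sum_{g:Z_g=z}\varepsilon_g,\qquad
\hat{\rm se}_{\rm LZ}^2=\sum_zA_z^{-2}\sum_{g:Z_g=z}\{\varepsilon_g-\nu_g(\bar Y_z-\mu_z)\}^2 .
$$
By (1), $\bar Y_z-\mu_z=O_P(M^{-1/2})$. So the linear expansion in the preceding proof holds with $\varepsilon_g$ in place of $r_g$. By (A11), $M\,\hat{\rm se}_{\rm LZ}^2=\sum_zE_z\varepsilon^2/p_z+o_P(1)$. The rest of that proof is unchanged. $\square$

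*Proof of Theorem 4.* Put $\delta=r(1)-r(0)$ and $w=r(1)/p_1+r(0)/p_0$. Then
$$
\Big(\frac{Z_g}{p_1}-\frac{1-Z_g}{p_0}\Big)r_g=\delta_g+(Z_g-p_1)w_g .
$$
Condition on the partition of the units, and let $\bar w$ be the mean of $w_g$ over the active groups. The variance formula for complete randomization gives
$$
M\,{\rm se}^2=M^{-1}\operatorname{var}\Big(\sum_g\delta_g\Big)+\frac{p_1p_0M}{M-1}\big(\|w\|^2-E\bar w^2\big).
$$
By Theorem 1, the first term is $\{1+O(\Omega)\}\|\delta-\Pi\delta\|^2$. Since $E\bar w=0$, inequality (1) gives $E\bar w^2=O(1/M)$. Also,
$$
\|\delta\|^2+p_1p_0\|w\|^2=\|r(1)\|^2/p_1+\|r(0)\|^2/p_0 .
$$
These three facts prove (2). The same argument applies to the residuals of the unadjusted and individual-level estimators.

Let $V(r)$ be the quadratic form on the right of (2). It is nonnegative, because it equals $\|\delta-\Pi\delta\|^2+p_1p_0\|w\|^2$. Take $f(1),f(0)\in\mathcal C$. Each $r(z)$ is orthogonal to $\mathcal C$ and vanishes on the idle groups. Under the condition on $\Pi$, it is therefore also orthogonal to $\Pi\{f(1)-f(0)\}$. All cross terms vanish, and
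$$
V(r+f)=V(r)+V(f)\ge V(r).
$$
The unadjusted estimator corresponds to $f(z)=c^{\rm T}\beta_z$. The individual-level estimator corresponds to $f(z)=c^{\rm T}\beta_z+\mu_z(1-\nu)$, which lies in $\mathcal C$ when $\nu$ does. $\square$
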